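\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\n{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}
\def\fz{{\mathfrak z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
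\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{On $\qit$-factorial terminalizations of coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}
By theorems of Namikawa and Fu, the $\qit$-factorial
terminalizations of a normalized nilpotent orbit closure in a simple
Lie algebra are generalized Springer maps and are connected by Mukai
flops. We extend this to every coadjoint orbit of every connected
complex linear algebraic group. The result holds on the whole open
subset where the Kirillov--Kostant form defines symplectic
singularities, and it can fail outside. We determine this subset and
decide when it is $\qit$-factorial or terminal. An appendix treats
quotients by finite groups. \\

\begin{center}
R\'esum\'e
\end{center}
Nous \'etendons les th\'eor\`emes de Namikawa et de Fu sur les
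terminalisations $\qit$-factorielles des orbites nilpotentes \`a
toute orbite coadjointe d'un groupe alg\'ebrique lin\'eaire complexe
connexe. Le r\'esultat vaut sur l'ouvert o\`u la forme de
Kirillov--Kostant d\'efinit des singularit\'es symplectiques, ouvert
que nous d\'eterminons. Un appendice traite des quotients par les
groupes finis. \\

\section{Introduction}

Let $G$ be a complex linear algebraic group, not assumed reductive,
and $\g$ its Lie algebra. An {\em orbit cover} for $G$ is a normal
irreducible $G$-variety $X$ with a dense orbit, together with a finite
equivariant morphism $\mu: X \to \g^*$. The image of $\mu$ is the
closure of a coadjoint orbit $\0$. The basic example is the
normalization $\tilde{\0}$ of $\bar{\0}$. We call $X$ a {\em nilpotent
cover} if $\0$ is a nilpotent orbit in $(\g/\rad \g)^* \subset \g^*$.

The Kirillov--Kostant form pulls back to a rational $2$-form $\omega$
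on $X$. The {\em symplectic locus} $X^s$ is the largest open subset of
$X$ which is a symplectic variety for $\omega$ in the sense of
\cite{Bea}: the form is symplectic on the smooth part of $X^s$ and
regular on a resolution. This subset is $G$-stable and contains the
dense orbit. For a nilpotent cover it is the whole of $X$, by
Panyushev's theorem \cite{Pan}.

For a closed subgroup $Q \subset G$ and a $Q$-variety $S$ with an
equivariant map to $\q^*$, put
$$
\Ind_Q^G S := G \times^Q (\g^* \times_{\q^*} S).
$$
This variety maps to $\g^*$ by $[g,\xi,s] \mapsto g \cdot \xi$. If $S$
is an orbit cover for $Q$, a projective birational $G$-morphism
$\Ind_Q^G S \to X^s$ over $\g^*$ will be called a {\em generalized
Springer map}. If $G$ is semisimple, $Q$ is parabolic with nilradical
$\n$, and $S=\tilde{\0}_t$ for a nilpotent orbit $\0_t$ of the Levi
factor, then $\Ind_Q^G S$ is the normalization of the usual variety
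$G \times^Q(\n+\bar{\0}_t)$.

A {\em crepant model} of a variety $Z$ with rational Gorenstein
singularities is a projective birational crepant morphism $Y \to Z$
with $Y$ normal, taken up to isomorphism over $Z$. It is a {\em
$\qit$-factorial terminalization} if $Y$ is $\qit$-factorial and
terminal. For a nilpotent orbit in a simple Lie algebra, Namikawa
conjectured that all $\qit$-factorial terminalizations of $\tilde{\0}$
are generalized Springer maps and that they are connected by Mukai
flops. The smooth case had been treated in \cite{F1} and \cite{N2}.
The conjecture was proved by Namikawa \cite{N3} in the classical types
and by Fu \cite{F2} in the exceptional types; see \cite{N4} and
\cite{Lo} for more uniform arguments. It has since been extended to
nilpotent covers (\cite{Ma}, \cite{LMM}, \cite{N6}, \cite{N7}) and to
some finite quotients in type $A$ (\cite{BFS}). All these works
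concern reductive groups. We remove the hypotheses on the group and on
the orbit.

\begin{Thm}\label{main}
Let $G$ be any connected linear algebraic group and $X$ any orbit
cover for $G$.

(i) Every crepant model of $X^s$, and in particular every
$\qit$-factorial terminalization, is a generalized Springer map
$$\Ind_Q^G(V \times N) \to X^s,$$
where $V$ is an affine space and $N$ is a nilpotent cover for $Q$.

(ii) If $X=\tilde{\0}$, then any two $\qit$-factorial terminalizations
of $X^s$ are connected by simultaneous Mukai flops (Section
\ref{Mukai}) of types $A$, $D$, $E_{6,I}$, $E_{6,II}$, $E_{6,I}^I$ and
$E_{6,I}^{II}$.
\end{Thm}

One has $\tilde{\0}^s=\tilde{\0}$ exactly when $\tilde{\0}$ has
rational singularities and $\bar{\0}\setminus\0$ has codimension at
least $2$ (Corollary \ref{whole}). One cannot replace $X^s$ by $X$ in
the theorem, even when $X$ has rational Gorenstein singularities
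(Example \ref{toric}).

The main new step is a description of the symplectic locus (Theorem
\ref{structure}): it is always a bundle over a homogeneous space whose
fibre is the product of an affine space and a nilpotent cover. The
theorems for semisimple groups are then applied to the fibre. The
monodromy of the bundle may act by outer automorphisms, which does not
happen for connected reductive groups. This changes the set of
terminalizations and the criterion for $\qit$-factoriality
(Proposition \ref{Fact} and Example \ref{monodromy}).

The reduction to the reductive case follows the classical method of
Mackey, in the form developed for algebraic groups by Duflo
\cite{Duf}. That method describes only an open subset of $\bar{\0}$.
Lemma \ref{pole} shows that no point outside this subset is
symplectic. The closest earlier result is due to Namikawa \cite{N5},
who proved that a conical symplectic variety of maximal weight one is
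a nilpotent orbit closure or a vector space, by first realizing it as
a coadjoint orbit closure. Corollary \ref{fixed} is a version of this
for orbit covers, with no grading assumed.

\vspace{0.3cm}
Section \ref{prelim} collects facts on crepant models, induction and
nilpotent covers. We determine the symplectic locus in Section
\ref{locus} and study its $\qit$-factoriality in Section \ref{qf}.
Theorem \ref{main} is proved in Section \ref{induced}. In the appendix
we extend it to finite quotients. This answers the question of
Bellamy, Feigin and Shlykov on the validity of their theorem outside
type $A$. The induction produces disconnected subgroups, so groups are
not assumed connected unless we say so.

\section{Preliminaries}\label{prelim}

Let $Z$ be a quasi-projective variety with rational Gorenstein
singularities. We order its crepant models by domination. We use the
following standard consequences of the minimal model program
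(\cite{BCHM}, \cite{Kaw}).

\begin{itemize}
\item[(M1)] Every crepant model is dominated by a $\qit$-factorial
terminalization. The $\qit$-factorial terminalizations are the maximal
crepant models, and any two are connected by flops $Y^+ \to Y^0
\leftarrow Y^-$ over $Z$. In such a flop $Y^0$ is terminal, and $Y^+$,
$Y^-$ are its only non-trivial crepant models.

\item[(M2)] The small crepant models are the varieties $Z_D=\Proj
\bigoplus_{k\ge0} \0_Z(kD)$, for $D \in \Cl(Z)_\qit$. We have $Z_D=Z$
if and only if $D$ is $\qit$-Cartier. Modulo $\qit$-Cartier classes,
the $D$ giving a fixed model form the relative interior of a rational
polyhedral cone.

\item[(M3)] An action of a connected linear algebraic group on $Z$
lifts to every crepant model.
\end{itemize}
For (M3), start from an equivariant resolution and use the fact that
contractions, flips and flops are equivariant for connected groups. If
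an arbitrary group $H$ acts on $Z$, we call a crepant model {\em
$H$-stable} when the action lifts to it.

\subsection{Induction}

Induction is transitive. If $V$ is a $G$-variety over $\g^*$ and $S$
an $H$-variety over $\h^*$, then
\begin{equation}\label{projection}
\Ind_H^G(V \times S) \simeq V \times \Ind_H^G S,
\end{equation}
where the maps to the duals are added on products. The isomorphism is
$[g,\xi,v,s] \mapsto (gv,[g,\xi-\mu_V(v),s])$.

If $S$ is an orbit cover for $H$, then $\Ind_H^G S$ is the Hamiltonian
reduction of $T^*G \times S$ by $H$. An \'etale local section $B \to
G$ of $G \to G/H$ identifies it over $B$ with $T^*B \times S$,
compatibly with the $2$-forms. Therefore
\begin{equation}\label{local}
(\Ind_H^G S)^s = \Ind_H^G (S^s).
\end{equation}
The map $\Ind_H^G S \to \g^*$ is a moment map. On a homogeneous space
the form is determined by the moment map. So if $\Ind_H^G S$ is
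identified, as a $G$-variety over $\g^*$, with an open subset of an
orbit cover, then the two forms agree.

\begin{Lem}\label{models}
Assume that $G/H$ is connected. Let $N$ be a nilpotent cover for $H$,
and $V$ an $H$-variety over $\h^*$ isomorphic to an affine space. Then
$N' \mapsto \Ind_H^G(V \times N')$ is an isomorphism of ordered sets
from the $H$-stable crepant models of $N$ to the $G$-stable crepant
models of $\Ind_H^G(V \times N)$. A model is small, terminal or smooth
if and only if the corresponding one is.
\end{Lem}
\begin{proof}
Put $F=\g^* \times_{\h^*}(V \times N)$. The $G$-stable crepant models
of $G \times^H F$ are the varieties $G \times^H F'$, where $F'$ is an
$H$-stable crepant model of $F$. Here projectivity holds because $F'$
has an $H$-linearized relatively ample line bundle.

As a variety over $N$, we have $F \simeq \cit^k \times N$. By (M3),
the translations of $\cit^k$ lift to $F'$. Hence $F'=F \times_N N'$
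for a unique crepant model $N'$ of $N$. Since $F \to N$ is
$H$-equivariant, $F'$ is $H$-stable if and only if $N'$ is. The last
assertion holds because the induced model is, \'etale locally, the
product of $N' \to N$ with a smooth variety.
\end{proof}

\subsection{Nilpotent covers}

Let $N$ be a nilpotent cover for $H$. Put $\fk=\h/\rad\h$ and let $K$
be the simply connected group with Lie algebra $\fk$. The radical of
$H$ acts trivially on $N$, and $N=\Spec \cit[K/K_x]$ for a general
point $x$. The square of the scaling action of $\cit^*$ on $\fk^*$
lifts to $N$ and contracts it to a point (\cite{BK}). Thus $\Pic(N)=0$,
while $\Cl(N)$ is the character group of $K_x$.

The result that we take from the literature is the following
(\cite{N3}, \cite{F2} and \cite{Lo} for orbits; \cite{Ma} and
\cite{LMM}, Section 7, for covers): {\em $N$ has a $\qit$-factorial
terminalization $\Ind_P^K N_1$, where $P \subset K$ is parabolic and
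$N_1$ is a nilpotent cover for $P$.} The next proposition is
essentially known for connected groups (compare \cite{N7}, Theorem 7).
We prove it in the form needed here.

\begin{Prop}\label{nilpotent}
Every $H$-stable crepant model of $N$ is of the form $\Ind_Q^H N_1$,
where $Q^\circ$ is parabolic in $H^\circ$ and $N_1$ is a nilpotent
cover for $Q$.
\end{Prop}
\begin{proof}
Call a crepant model {\em parabolic} if it has the form $\Ind_P^K N_1$
with $P$ parabolic and $N_1$ a nilpotent cover.

{\em Step 1. An $H$-stable parabolic model $Y=\Ind_P^K N_1$ has the
required form.} An action of a connected group has at most one lift
along a finite map. Hence $H$ commutes with $\cit^*$ on $N$, and so on
$Y$. The projection $Y \to K/P$ is the map $y \mapsto \lim_{t \to 0} t
\cdot y$, so it is $H$-equivariant. Let $Q \subset H$ be the
stabilizer of the base point. Then $\q$ is the preimage of $\p$. The
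group $Q$ acts on the fibre $\fk^* \times_{\p^*} N_1$, which is finite
over $\fk^*$. By the same uniqueness, $Q$ normalizes the translations
by $\p^\perp$. So it acts on the quotient $N_1$, and $Y=\Ind_Q^H N_1$.

{\em Step 2. A model dominated by a parabolic model $Y=\Ind_P^K N_1$
is parabolic.} Every complete curve in $Y$ degenerates under $\cit^*$
to a cycle in the central fibre $K/P$, onto which $Y$ retracts. So the
cone of curves of $Y$ over $N$ is that of $K/P$. Its faces correspond
to the parabolic subgroups $P' \supset P$. Let $N_0$ be the Stein
factorization of $\Ind_P^{P'} N_1 \to \p'^*$. It is a nilpotent cover
for $P'$, birational to $\Ind_P^{P'} N_1$ (\cite{LS}). The morphism $Y
\to \Ind_{P'}^K N_0$ contracts exactly the curves contracted by $Y \to
K/P'$. It is therefore the contraction of the face given by $P'$.

{\em Step 3. Every model is parabolic.} By (M1), Step 2 and the quoted
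result, it suffices to show that a flop $Y^-$ of a parabolic
$\qit$-factorial terminalization $Y$ is parabolic. Write the flopping
contraction as $Y \to \Ind_{P'}^K N_0$. By Lemma \ref{models}, $N_0$
has exactly two non-trivial crepant models $N^+$ and $N^-$, both
small, and they induce $Y$ and $Y^-$. The model $N^+$ is parabolic. By
Step 1 and transitivity, it remains to show that $N^-$ is parabolic.

Write $N_0=\Spec \cit[M/M_x]$ with $M$ semisimple and simply
connected. Let $\phi: SL_2 \to M$ be attached to the nilpotent element
$e$ below $x$. Let $\sigma$ be the conjugation of $M$ with respect to
a compact form containing $\phi(SU_2)$, and let $\tau$ be $\sigma$
followed by conjugation by
$\phi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$\tau$ fixes $e$. It is the identity on a maximal compact subgroup of
the centralizer of $\phi$, which is also a maximal compact subgroup of
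$M_e$. Hence $\tau$ preserves the finite index subgroup $M_x \subset
M_e$, and $\overline{\chi \circ \tau}=\chi^{-1}$ for every character
$\chi$ of $M_x$.

So $\tau$ induces a conjugate-linear automorphism of $N_0$ which acts
by $-1$ on $\Cl(N_0)$. It carries $N^+=(N_0)_D$ to $(N_0)_{-D}=N^-$.
It also carries parabolic models to parabolic models, so $N^-$ is
parabolic.
\end{proof}

\section{The symplectic locus}\label{locus}

Throughout this section $X$ is an orbit cover for $G$, with image
$\bar{\0}$, and $U$ is the unipotent radical of $G$.

Let $\fa \subset \fu$ be a $G$-stable subspace such that $[\fa,\fa]$
vanishes on $\0$. It is an ideal of $\g$; put $A=\exp \fa$. For $a \in
\fa$ and $\xi \in \bar{\0}$, the linear form $a \cdot
\xi=-\xi([a,\cdot])$ depends only on $\xi|_\fa$ and vanishes on $\fa$.
Hence
\begin{equation}\label{translation}
\exp(a) \cdot \xi = \xi + a \cdot \xi .
\end{equation}
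In particular $[A,A]$ acts trivially on $\bar{\0}$, and therefore on
$X$. Let $p: X \to \fa^*$ be the composite of $\mu$ with restriction.
The closure $W$ of $p(X)$ contains a dense orbit $G\eta$.

The proof of the next lemma contracts a differential form with a
vector field that lifts to a blow-up. A similar device appears in work
on the Lipman--Zariski conjecture (\cite{SvS}).

\begin{Lem}\label{pole}
We have $X^s \subset p^{-1}(G\eta)$.
\end{Lem}
\begin{proof}
Let $t_1,\dots,t_r$ be a basis of a $G$-submodule of $\cit[W]$ which
generates the ideal of $W \setminus G\eta$. We regard the $t_j$ as
functions on $X$. Suppose that they all vanish at a point $x \in X^s$.

On the normalized blow-up of $(t_1,\dots,t_r)$, there is a prime
divisor $E$ which meets the fibre over $x$ and along which all the
$t_j$ vanish. Since $x \in X^s$, the form $\omega$ is regular at the
generic point of $E$. Let $t$ be one of the $t_j$ of least order along
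$E$. The generic point of $E$ lies in the chart $\Spec B$, where $B$
is the integral closure in $\cit[X][1/t]$ of
$$B_0=\cit[\bar{\0}][t_1/t,\dots,t_r/t].$$

Consider the Hamiltonian vector field of $\log t$,
$$\delta=\frac1t\{t,\cdot\}=\sum_i \frac1t \frac{\partial t}{\partial a_i}\,\{a_i,\cdot\},$$
where $(a_i)$ is a basis of $\fa$ and $t$ is written as a polynomial
in the $a_i$. The derivations $\{a_i,\cdot\}$ of $\cit[X][1/t]$ come
from the action of $A$. They commute, are locally nilpotent, and kill
the coefficients in this sum. So $\delta$ is a locally nilpotent
derivation of $\cit[X][1/t]$.

The derivation $\delta$ kills the $t_j/t$. It sends each $y \in \g$ to
a linear combination of the $t_j/t$, because the span of the $t_j$ is
$G$-stable. Thus the automorphisms $\exp(c\delta)$, $c \in \cit$,
preserve $B_0$, and hence its integral closure $B$. It follows that
$\delta$ is regular at the generic point of $E$.

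But the contraction of $\omega$ with $\delta$ is $\pm dt/t$, which has
a pole along $E$. This is a contradiction.
\end{proof}

\begin{Lem}\label{Mackey}
There are a subgroup $G_1$ of finite index in $G_\eta$ and an orbit
cover $X_1$ for $G_1$ such that $p^{-1}(G\eta) \simeq \Ind_{G_1}^G
X_1$ as $G$-varieties over $\g^*$. The $G$-orbits in $p^{-1}(G\eta)$
correspond to the $G_1$-orbits in $X_1$.
\end{Lem}
\begin{proof}
The variety $p^{-1}(G\eta)=G \times^{G_\eta} p^{-1}(\eta)$ is normal
and irreducible. So it equals $G \times^{G_1} F$, where $F$ is a
connected component of $p^{-1}(\eta)$ and $G_1$ is its stabilizer. The
variety $F$ is normal, irreducible and finite over $\g^*$, and it has
a dense $G_1$-orbit. Note that $A \subset G_1$.

The map $a \mapsto -\eta([a,\cdot])$ sends $\fa$ onto $\g_1^\perp$. By
\eqref{translation}, its kernel acts trivially on $\mu(F)$, and hence
on $F$. So $A$ acts on $F$ through the vector group $\g_1^\perp$, and
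this action lifts the translations of $\g^*$.

If $C \subset \g^*$ is a linear complement of $\g_1^\perp$, it follows
that $F \simeq \g_1^\perp \times (F \cap \mu^{-1}(C))$. Thus $X_1=F/A$
is a normal $G_1$-variety with a dense orbit, finite over $\g_1^*$,
and $F=\g^* \times_{\g_1^*} X_1$. The assertion on orbits follows from
$A \subset G_1$.
\end{proof}

Let $V \subset \h^*$ be a coadjoint orbit of a group $H$ on which the
unipotent radical $U_H$ acts transitively. Then $V$ covers a coadjoint
orbit of $U_H$. Such an orbit is closed and isomorphic to an affine
space, so $V$ is an affine space and $V \to \fu_H^*$ is a closed
embedding. If $N$ is a nilpotent cover for $H$, it follows that $V
\times N$, with the map $(v,x) \mapsto v+\mu_N(x)$, is an orbit cover
for $H$. We call such an orbit cover {\em split}.

\begin{Thm}\label{structure}
Let $X$ be an orbit cover for a linear algebraic group $G$. There are
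a closed subgroup $H \subset G$ and a split orbit cover $V \times N$
for $H$ such that
$$X^s \simeq \Ind_H^G(V \times N)$$
as $G$-varieties over $\g^*$. The $G$-orbits in $X^s$ correspond to
the $H$-orbits in $N$.
\end{Thm}
\begin{proof}
We use induction on $\dim G$. Suppose that, for some $\fa$ as above,
the map $p$ is not constant. Then $\dim G_1<\dim G$. Lemmas \ref{pole}
and \ref{Mackey} and formula \eqref{local} give
$X^s=\Ind_{G_1}^G(X_1^s)$, and we conclude by transitivity. So we may
assume that $p$ is constant for every such $\fa$.

{\em Step 1. The unipotent radical.} Let $\bar{\fu}=\mu^*\fu+\cit
\subset \cit[X]$. It is a nilpotent Lie algebra for the Poisson
bracket. By assumption, its only $G$-stable abelian subalgebra
containing $\cit$ is $\cit$. In particular its centre is $\cit$. If
its nilpotency class were $c \ge 3$, the term of index $c-1$ of its
lower central series would be abelian and not central, which is
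impossible. So $\bar{\fu}$ is a Heisenberg algebra, possibly reduced
to $\cit$.

Let $V$ be the affine space of linear forms on $\bar{\fu}$ which take
the value $1$ at $1$. It is symplectic, $G$ acts on it by affine
symplectic maps, and evaluation gives a $G$-morphism $q: X \to V$. The
group $U$ acts on $X$ through the vector group $\bar{\fu}/\cit$, which
is simply transitive on $V$. Hence $X \simeq V \times X'$ as
$G$-varieties, where $X'=X/U$.

Write $G=R \ltimes U$ with $R$ reductive, and take an $R$-fixed point
of $V$ as origin. Define a moment map $\mu_V: V \to \g^*$ by the
tautological affine functions on $\fu$ and by the homogeneous
quadratic Hamiltonians on $\fr$. Then $\mu-\mu_V \circ q$ is a
$G$-equivariant map to $(\g/\fu)^*=\fr^*$. So it descends to $\mu': X'
\to \fr^*$. On $q^{-1}(0) \simeq X'$ the maps $\mu$ and $\mu'$ differ
by a constant. Thus $\mu'$ is finite, and $X'$ is an orbit cover for
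$R$.

{\em Step 2. The reductive quotient.} Identify $\fr^*$ with $\fr$ by
an $R$-invariant form. Taking semisimple parts defines an equivariant
morphism from $X'$ to a semisimple orbit $R \cdot s$. So $X'=R
\times^{R_1} N$, where $N$ is a component of the fibre over $s$ and
$R_1$ has finite index in $R_s$. With the map $\mu_N=\mu'-s$, the
variety $N$ is a nilpotent cover for $R_1$.

Let $\n \subset \fr$ be the sum of the eigenspaces of $\ad s$ whose
eigenvalues are positive for the lexicographic order on $\cit$. It is
the nilradical of a parabolic subalgebra with Levi factor $\fr_s$, and
$R_1$ normalizes it. Put $P=R_1 \exp \n$. For $e \in \fr_s$ nilpotent,
$\ad(s+e)$ is invertible on $\n$, so $\exp \n$ acts simply
transitively on $s+e+\n$. Hence $X'=\Ind_P^R N$, where $N$ is mapped
to $\p^*$ by $s+\mu_N$.

Put $H=PU$. By \eqref{projection},
$$X=V \times \Ind_H^G N=\Ind_H^G(V \times N).$$
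We embed $V$ in $\h^*$ by $\mu_V|_\h+s$ and map $N$ to $\h^*$ by
$\mu_N$. Then $V \times N$ is split. It is a symplectic variety, so
$X^s=X$ by \eqref{local}. The $G$-orbits in $X$ correspond to the
$R$-orbits in $X'$, and so to the $H$-orbits in $N$.
\end{proof}

\begin{Rque}\label{birational}
If $\Ind_H^G(V \times N) \to \g^*$ is birational onto its image, then
so is $\mu_N$, because the first map factors through $\Ind_H^G(V
\times \mu_N(N))$. In that case $N=\prod_i \tilde{\0}_i$, for
nilpotent orbits $\0_i$ in the simple ideals $\fk_i$ of $\h/\rad\h$.
\end{Rque}

\begin{Cor}\label{whole}
We have $X^s=X$ if and only if $X$ has rational singularities and
$\bar{\0}\setminus\0$ has codimension at least $2$. In this case
$\bar{\0}$ contains finitely many orbits.
\end{Cor}
\begin{proof}
By the theorem, $X^s$ has finitely many orbits, and they have even
dimension. Symplectic singularities are rational (\cite{Bea}). This
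gives one implication. Conversely, if the boundary has codimension at
least $2$, then $\omega$ is symplectic on the smooth part of $X$. If
moreover $X$ has rational singularities, then it is Gorenstein, and it
is a symplectic variety by \cite{N1}, Theorem 6.
\end{proof}

\begin{Cor}\label{fixed}
If $G$ has a fixed point in $X^s$, then $X$ becomes a nilpotent cover
after adding a $G$-invariant linear form to $\mu$.
\end{Cor}
\begin{proof}
A fixed point forces $H=G$ and forces $V$ to be a point. Then $X^s=N$
is finite over $\g^*$, so it is the whole of $X$.
\end{proof}

\begin{Rque}
We do not know whether the finiteness of the number of orbits in
$\bar{\0}$ implies by itself that $X^s=X$.
\end{Rque}

\section{$\qit$-factoriality}\label{qf}

We first compute the action of the monodromy on class groups.

\begin{Lem}\label{sign}
Let $\0$ be a nilpotent orbit in a simple Lie algebra $\fk$. An
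automorphism of $\fk$ which preserves $\0$ acts on
$\Cl(\tilde{\0})_\qit$ by $1$ if it is inner and by $-1$ if it is
outer.
\end{Lem}
\begin{proof}
Inner automorphisms act trivially, since they form a connected linear
algebraic group. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e
\in \0$. Let $\fz$ be a Cartan subalgebra of its centralizer and $L$
the centralizer of $\fz$ in $K$. Restriction of characters of $K_e$
embeds $\Cl(\tilde{\0})_\qit$ in $\fz^*$.

Let $\theta$ be a Chevalley involution for a Cartan subalgebra
containing $\fz$ and $h$. It preserves $L$, and $\theta(h)=-h$ is
$L$-conjugate to $h$. Hence $\theta(e)$ is $L$-conjugate to $e$. So
for some $l \in L$, the automorphism $\Ad(l)\theta$ fixes $e$ and acts
by $-1$ on $\fz$. Therefore $\theta$ acts by $-1$ on
$\Cl(\tilde{\0})_\qit$. If $\theta$ is inner, this space is zero.
Otherwise $\fk$ has type $A_n$ ($n\ge2$), $D_{2n+1}$ or $E_6$, and
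$\theta$ represents the only non-trivial outer class.
\end{proof}

\begin{Prop}\label{Fact}
Let $G$ be connected, and write $X^s=\Ind_H^G(V \times N)$ as in
Theorem \ref{structure}. Then $X^s$ is terminal if and only if $N$ is.
It is $\qit$-factorial if and only if $\Cl(N)_\qit^H=0$.

For $X=\tilde{\0}$ and $N=\prod_i \tilde{\0}_i$, the last condition
means that whenever $\tilde{\0}_i$ is not $\qit$-factorial, some
element of $H$ preserves $\fk_i$ and acts on it by an outer
automorphism.
\end{Prop}
\begin{proof}
The first assertion is part of Lemma \ref{models}. By (M2), $X^s$ is
$\qit$-factorial if and only if it has no non-trivial small crepant
model. By (M3) and Lemma \ref{models}, this means that $N$ has no
non-trivial small $H$-stable model. The small $H$-stable models are
the $N_D$ with $D \in \Cl(N)_\qit^H$, as one sees by averaging an
ample class. Since $\Pic(N)=0$, we have $N_D=N$ only for $D=0$. The
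last assertion follows from $\Cl(N)_\qit=\bigoplus_i
\Cl(\tilde{\0}_i)_\qit$ and Lemma \ref{sign}.
\end{proof}

The orbits $\0_i$ for which $\tilde{\0}_i$ is not $\qit$-factorial are
listed in \cite{F2} (Section 4 and the appendix), so this criterion is
explicit.

\section{Induced orbits}\label{induced}

\subsection{Mukai flops}\label{Mukai}

Let $\0_1$ be a nilpotent orbit in a simple Lie algebra such that
$\tilde{\0}_1$ has a small $\qit$-factorial terminalization of Picard
number one. It then has exactly two, and the diagram $Y_1^+ \to
\tilde{\0}_1 \leftarrow Y_1^-$ is a {\em Mukai flop}. By \cite{N2},
\cite{N3} (Proposition 2.2.1) and \cite{F2} (Section 6), the
possibilities are:
\begin{itemize}
\item $[2^k,1^{m-2k}]$ in $\mathfrak{sl}_m$, with $0<2k<m$ (type $A$);
\item $[2^{2k},1^2]$ in $\mathfrak{so}_{4k+2}$ (type $D$);
\item $2A_1$, $A_2+2A_1$, $A_2+A_1$, $A_3+A_1$ in $E_6$ (types
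$E_{6,I}$, $E_{6,II}$, $E_{6,I}^I$, $E_{6,I}^{II}$).
\end{itemize}

Let $V \times N$ be a split orbit cover for $Q \subset G$, with
$N=(\tilde{\0}_1)^r \times N'$, where $Q$ permutes the $r$ factors
transitively. Suppose that the two models $N^\pm=(Y_1^\pm)^r \times
N'$ are $Q$-stable. We call
$$\Ind_Q^G(V \times N^+) \to \Ind_Q^G(V \times N) \leftarrow \Ind_Q^G(V \times N^-)$$
a {\em simultaneous Mukai flop} of the type of $\0_1$. If $Q$ is
connected, then $r=1$ and this is a locally trivial family of Mukai
flops, as in the case of nilpotent orbits.

\subsection{Proof of the theorem}

We allow $G$ to be disconnected, for use in the appendix. The notation
$X=\tilde{\0}$ still means that $\mu$ is birational onto its image.

\begin{Prop}\label{equivariant}
Let $X$ be an orbit cover for $G$ and $Y$ a $G$-stable crepant model
of $X^s$.

(i) We have $Y \simeq \Ind_Q^G(V \times N_1)$ for a closed subgroup
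$Q$ and a split orbit cover $V \times N_1$ for $Q$.

(ii) Suppose that $X=\tilde{\0}$, that $Y$ is terminal, and that $Y$
has exactly two non-trivial $G$-stable crepant models $Y^\pm$. Then
$Y^+ \to Y \leftarrow Y^-$ is a simultaneous Mukai flop.
\end{Prop}
\begin{proof}
(i) Write $X^s=\Ind_H^G(V \times N)$ as in Theorem \ref{structure}. By
Lemma \ref{models}, Proposition \ref{nilpotent} and
\eqref{projection},
$$Y=\Ind_H^G(V \times \Ind_Q^H N_1)=\Ind_Q^G(V \times N_1).$$
The unipotent radical of $Q$ contains that of $H$. So $V$ embeds in
$\q^*$ as a coadjoint orbit on which this radical is transitive, and
$V \times N_1$ is split.

(ii) By Lemma \ref{models}, $N_1$ is terminal and has exactly two
non-trivial $Q$-stable crepant models. All crepant models of a
terminal variety are small. By (M2), $\Cl(N_1)_\qit^Q \setminus \{0\}$
is thus the disjoint union of the relative interiors of two rational
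polyhedral cones. This forces $\dim \Cl(N_1)_\qit^Q=1$. If $D$ is a
generator, the two models are $(N_1)_D$ and $(N_1)_{-D}$.

By Remark \ref{birational}, $N_1=\prod_i \tilde{\0}_i$. The group $Q$
permutes the factors; let $Q_i$ be the stabilizer of the factor of
index $i$. Then $\Cl(N_1)_\qit^Q$ is the direct sum of the spaces
$\Cl(\tilde{\0}_i)_\qit^{Q_i}$, with one $i$ chosen in each $Q$-orbit.
By Lemma \ref{sign}, each of these spaces is either zero or the whole
of $\Cl(\tilde{\0}_i)_\qit$.

Hence $D$ is supported on a single $Q$-orbit of factors. Each of these
factors is terminal and has class group of rank one, so it is the base
of a Mukai flop. Identifying these factors by elements of $Q$, we get
$(N_1)_{\pm D}=(Y_1^\pm)^r \times N'$. Lemma \ref{models} gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $G$ is connected, every crepant model of $X^s$ is $G$-stable by
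(M3). So (i) follows from Proposition \ref{equivariant}(i). By (M1),
two $\qit$-factorial terminalizations are connected by flops, and
Proposition \ref{equivariant}(ii) applies to each of them.
\end{proof}

The following corollary extends the theorem of \cite{F1}.

\begin{Cor}
Let $G$ be connected, and write $\tilde{\0}^s=\Ind_H^G(V \times N)$.
The projective crepant resolutions of $\tilde{\0}^s$ correspond to the
$H$-stable Springer resolutions of $N$. Each of them is a bundle of
affine spaces $\Ind_Q^G V$ over a homogeneous space $G/Q$.
\end{Cor}
\begin{proof}
The model $\Ind_Q^G(V \times N_1)$ is smooth if and only if $N_1$ is.
By Remark \ref{birational}, $N_1$ is a normalized nilpotent orbit
closure, and such a variety is smooth only if it is a point.
\end{proof}

\begin{Exa}\label{monodromy}
Every monodromy occurs, even with $\tilde{\0}^s=\tilde{\0}$. Let $N$
be a normalized nilpotent orbit closure in a semisimple Lie algebra
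$\fk$. Let $K' \subset \Aut(\fk)$ be a subgroup which contains the
inner automorphisms and preserves the orbit. Embed $K'$ in some
$SL_m$. Since $SL_m/K'$ is affine, it is a closed orb $SL_m \cdot
\eta$ in the dual of a module $A$. Put $G=SL_m \ltimes A$ and $H=K'
\ltimes A$. Then $\Ind_H^G(\{\eta\} \times N)$ has a dense $G$-orbit,
and its map to $\g^*$ is finite and birational onto its image. So it
is the normalization $\tilde{\0}$ of a coadjoint orbit closure of the
connected group $G$.

Let $N_0$ be the minimal orbit closure of $\mathfrak{sl}_3$. For
$N=N_0$ and $K'=\Aut(\mathfrak{sl}_3)$, the variety $\tilde{\0}$ is
singular, $\qit$-factorial and terminal, although it has crepant
resolutions \'etale locally. For $N=N_0 \times N_0$ and $K'=PGL_3^2
\rtimes S_2$, only two of the four resolutions of $N$ are stable. Thus
$\tilde{\0}$ has exactly two $\qit$-factorial terminalizations, and
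they are connected by a simultaneous Mukai flop with $r=2$.
\end{Exa}

\begin{Exa}\label{toric}
Let $W=\overline{T\eta} \subset A^*$ be a normal affine toric variety,
embedded equivariantly in the dual of a module $A$ of its torus $T$.
Put $G=T \ltimes A$. The coadjoint orbit of $\eta$ is $\mathfrak{t}^*
\times T\eta$, with closure $X=\mathfrak{t}^* \times W$. By Lemma
\ref{pole}, $X^s$ is the orbit itself.

If $W$ is the quadric cone of dimension two, then $X$ has rational
Gorenstein singularities and a non-affine crepant resolution. Since
$G$ is solvable, every $G/Q$ is affine, and so is $\Ind_Q^G S$ for
every orbit cover $S$. Hence this resolution is not of that form.
\end{Exa}

\section{Appendix: finite quotients}

Let $\0 \subset \mathfrak{sl}_n$ be a nilpotent orbit which is neither
zero nor minimal, and $\Gamma$ a finite group of inner automorphisms.
Bellamy, Feigin and Shlykov \cite{BFS} showed that the
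$\qit$-factorial terminalizations of $\bar{\0}/\Gamma$ are the
quotients of the Springer resolutions, and asked what happens in other
types. We call an element $\gamma \ne 1$ of a finite group acting
faithfully on a symplectic variety, and preserving the form, a {\em
reflection} if it fixes pointwise a subvariety of codimension $2$.

\begin{Thm}\label{quotient}
Let $X$ be an orbit cover for a linear algebraic group $G$. Let
$\Gamma \subset G$ be a finite subgroup with $G=\Gamma G^\circ$, which
acts on $X^s$ faithfully and without reflections.

(i) Every crepant model of $X^s/\Gamma$ is the quotient by $\Gamma$ of
a generalized Springer map.

(ii) If $X=\tilde{\0}$, then any two $\qit$-factorial terminalizations
of $X^s/\Gamma$ are connected by quotients of simultaneous Mukai
flops.

(iii) If $G$ is connected, then $Y \mapsto Y/\Gamma$ is a bijection
between the $\qit$-factorial terminalizations of $X^s$ and those of
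$X^s/\Gamma$.
\end{Thm}
\begin{proof}
The quotient $X^s/\Gamma$ is a symplectic variety (\cite{Bea}). The
locus $B \subset X^s$ where the action is not free has codimension at
least $3$. An exceptional divisor of a crepant model of a symplectic
variety has image of codimension $2$ (\cite{N6}, Corollary 0.2). So no
crepant model of $X^s$ has a divisor over $B$, and no crepant model of
$X^s/\Gamma$ has a divisor over $B/\Gamma$.

If $Y$ is a $\Gamma$-stable crepant model of $X^s$, it follows that $Y
\to Y/\Gamma$ is \'etale in codimension one. Hence $Y/\Gamma$ is a
crepant model of $X^s/\Gamma$. Conversely, let $Z$ be a crepant model
of $X^s/\Gamma$ and $Y$ its normalization in $\cit(X)$. Then $Y \to Z$
is \'etale in codimension one, so $Y$ is a $\Gamma$-stable crepant
model of $X^s$ with $Y/\Gamma=Z$. It is terminal if $Z$ is.

By (M3), the $\Gamma$-stable models are the $G$-stable ones. So the
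crepant models of $X^s/\Gamma$ and the $G$-stable crepant models of
$X^s$ form isomorphic ordered sets. The three assertions now follow
from (M1) and Proposition \ref{equivariant}.
\end{proof}

For a nilpotent orbit in a simple Lie algebra $\g$ and a finite group
$\Gamma \subset \Aut(\g)$ preserving it, we apply this with $G=\Gamma
\cdot \Aut(\g)^\circ$. It remains to find the reflections.

\begin{Prop}\label{reflections}
Let $\g$ be simple of rank at least $2$ and $\0$ a non-zero nilpotent
orbit. Some automorphism of $\g$ of finite order acts on $\tilde{\0}$
as a reflection if and only if, up to isomorphism, $\0$ is one of the
following orbits:

(1) the minimal orbit in a classical Lie algebra or in $G_2$;

(2) the orbit $[3,1^{m-3}]$ in $\mathfrak{so}_m$, $m \ge 5$.

For all other orbits, Theorem \ref{quotient} applies to every finite
$\Gamma \subset \Aut(\g)$ preserving $\0$. If $\Gamma$ contains a
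reflection, then no $\qit$-factorial terminalization of
$\tilde{\0}/\Gamma$ is the quotient of a crepant model of
$\tilde{\0}$.
\end{Prop}
\begin{proof}
Let $\theta$ be a reflection. Replacing it by a power, we may assume
that it has prime order. Put $\g_0=\g^\theta$ and $\fm=\g_0^\perp$. An
orbit of codimension $2$ in $\bar{\0}$ is non-zero, so it spans $\g$
and is not fixed pointwise. Hence a fixed component of codimension $2$
meets $\0$. Crepant models are isomorphisms over $\0$, so their
quotients are singular in codimension $2$. This proves the last
assertion.

At a point $e \in \0 \cap \g_0$, the normal space of the fixed locus
in $\0$ is $[\fm,e]$. So we must find the $e$ with $\dim [\fm,e]=2$.
The closure of the adjoint orbit of such an $e$ in $\g_0$ contains a
long root vector $e'$ of a simple ideal $\fs$, and $\dim[\fm,e'] \le
2$. A minimal orbit has dimension $2h^\vee-2$, where $h^\vee$ is the
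dual Coxeter number. Therefore
$$2h^\vee(\g)-2 \le \dim[\g,e'] \le (2h^\vee(\fs)-2)+2,$$
that is,
\begin{equation}\label{coxeter}
h^\vee(\fs) \ge h^\vee(\g)-1.
\end{equation}

For $F_4$, $E_6$, $E_7$, $E_8$ we have $h^\vee=9,12,18,30$. No simple
$\fs$ with $\rk \fs \le \rk \g$ and $\dim \fs<\dim \g$ satisfies
\eqref{coxeter}. For $G_2$ we must have $\g_0=\mathfrak{sl}_3$ and
$\fm=\cit^3 \oplus (\cit^3)^*$. Then $e$ has rank one, so $\0$ is
minimal.

Now let $\g$ be classical. The inequality excludes the triality
automorphisms, for which $\g_0$ is $G_2$ or $\mathfrak{sl}_3$. Among
the outer involutions of $\mathfrak{sl}_m$, it leaves only
$\mathfrak{so}_3 \subset \mathfrak{sl}_3$, where $\dim[\fm,e]=4$, and
$\mathfrak{sp}_4 \subset \mathfrak{sl}_4$, which is $\mathfrak{so}_5
\subset \mathfrak{so}_6$. So up to isomorphism $\theta=\Ad(g)$, where
$g$ is a semisimple automorphism of the natural module $E$, and an
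isometry in types $B$, $C$, $D$.

Suppose that $E=E_1 \oplus E_2$, where the $E_i$ are non-zero sums of
eigenspaces of $g$, orthogonal to each other in types $B$, $C$, $D$.
Write $e=e_1+e_2$ accordingly, with $e_1 \ne 0$. The space $\fm$
contains $\Hom(E_2,E_1)$, and in type $A$ also its dual. On each of
these, $e$ has rank at least $\rk(e_1)\dim E_2$.
\begin{itemize}
\item In type $A$ this gives $\dim E_2=1$ and $\rk e=1$.
\item In the orthogonal case $\rk e_1 \ge 2$. So $\dim E_2=1$ and $\rk
e=2$, and $\0$ is $[2^2,1^{m-4}]$ or $[3,1^{m-3}]$.
\item In the symplectic case $\dim E_2=2$ and $\rk e_1=1$. If $e_2=0$,
then $\0$ is minimal. Otherwise, by symmetry, $\0$ is $[2,2]$ in
$\mathfrak{sp}_4$, which is $[3,1^2]$ in $\mathfrak{so}_5$.
\end{itemize}

If there is no such decomposition, then $E$ is the sum of two
isotropic eigenspaces of dimension $k$, and $\g_0=\mathfrak{gl}_k$. In
the symplectic case $e$ has rank at least $2$ on both $S^2\cit^k$ and
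its dual, which is impossible. In the orthogonal case \eqref{coxeter}
gives $k=3$. Then $\theta$ is an inner automorphism of
$\mathfrak{sl}_4$, a case already treated.

Conversely, each orbit in the list contains an element $e \in \g_0$
with $\dim[\fm,e]=2$ for a suitable $\theta$. Take $g=-1$ on $E_2$ and
$g=1$ on $E_1$ in the three cases above, and take a generator of the
centre of $SL_3$ in $G_2$.
\end{proof}

\end{document}
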